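\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{ntn}{Notation}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}

\begin{document}
\title[Sharp bounds for floating bodies and Bergman sublevel sets]{Sharp Bounds Relating Floating Bodies to Bergman Sublevel Sets on Tube Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the best constants in Gupta's comparison \cite{Gu16} between the floating bodies of a convex domain and the sublevel sets of the Bergman kernel of the tube over it. We find the optimal upper constant in every dimension and the optimal lower constant in the plane. In higher dimensions we improve the lower constant by an exponential factor. We begin by recalling the two families of sets.

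Let $D\subset\Rn$ be a bounded convex domain. The {\em depth} of a point $x\in D$ is
\[
d_D(x):=\min_{v\in S^{n-1}}\vol\{y\in D:(y-x)\cdot v\geq 0\}.
\]
For $0<\de<\vol(D)$, the {\em convex floating body} of Sch\"utt and Werner \cite{ScWe90} is what remains of $D$ when all closed caps of volume $\de$ are removed. Thus
\[
D_\de=\{x\in D:d_D(x)>\de\}.
\]
Next, let $K_\Om$ be the Bergman kernel of $\Om=\Rn+iD$. Its Fourier--Laplace representation (see \cite{Sa88,Na12}) gives
\begin{equation}\label{eq_berg}
K_D(x):=K_\Om(ix,ix)=\frac1{(4\pi)^n}\int_{\Rn}\frac{dt}{\int_De^{t\cdot(y-x)}dy}.
\end{equation}
The {\em Bergman sublevel sets} are $D^M:=\{x\in D:K_D(x)<M\}$.

Write $\omega_n$ for the volume of the unit ball $\Bn$. The main theorem of \cite{Gu16} says that $D^{\ell\de^{-2}}\subseteq D_\de\subseteq D^{u\de^{-2}}$ for small $\de$, with
\[
\ell=4^{-n-1},\qquad u=n!\,n^{2n}\omega_n^2/\pi^n.
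\]
To state our result, put $\gamma_n:=n^n/(e^nn!)\sim(2\pi n)^{-1/2}$ and
\begin{gather*}
u_n:=\frac{\omega_n^2}{4}K_{\Bn}(0),\qquad \ell_2:=\frac1{4\pi^2},\\
\ell_n:=\max\left\{\frac{2\omega_n}{\omega_{n+1}}\,4^{-n-1},\ \Big(\frac2{3\sqrt3}\Big)^n\gamma_n^2\right\}\quad(n\neq2).
\end{gather*}

\begin{theorem}\label{thm_main}
Let $D\subset\Rn$ be a bounded convex domain. Then
\begin{equation}\label{eq_main}
\ell_n\leq K_D(x)\,d_D(x)^2\leq u_n\qquad\text{for all }x\in D.
\end{equation}
Equivalently,
\[
D^{\ell_n\de^{-2}}\subseteq D_\de\subseteq D^{u_n\de^{-2}}\qquad\text{for all }0<\de<\vol(D).
\]
The constant $u_n$ is optimal for every $n$: equality holds on the right of \eqref{eq_main} if and only if $D$ is an ellipsoid with center $x$. The constant $\ell_n$ is optimal for $n\le2$.
\end{theorem}

We will see that $u_n\leq1/4$ and $u_n\sim 3/(4\sqrt{2\pi n})$, whereas the earlier constant exceeds $n^{2n}$. If only small $\de$ are considered, $\ell_1$ and $\ell_2$ remain optimal, and $u_n$ cannot be lowered by more than a factor $\pi+o(1)$. Since $\omega_{n+1}<2\omega_n$, the lower constant is improved in every dimension, and its exponential base rises from $1/4$ to $2/(3\sqrt3)\approx0.385$. We do not determine the optimal lower constant for $n\geq3$. The simplex shows that its base is at most $e^2/4\pi\approx0.588$.

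The closest results since \cite{Gu16} compare $K_D$ with the total volume of $D$. Berndtsson, Mastrantonis and Rubinstein \cite{BMR} in the symmetric case, and Mastrantonis \cite{Ma24} in general, proved that $\vol(D)^2\min K_D\leq4u_n$. This controls $K_D$ at one point, and for symmetric $D$ it is the case $x=0$ of our upper bound. Nakamura and Tsuji \cite{NT} for even $f$, and Cordero-Erausquin, Fradelizi and Langharst \cite{CFL} for all $f\geq0$ with barycenter $0$, proved that
\begin{equation}\label{eq_nt}
\Big(\int f\Big)^2\int_{\Rn}\frac{dt}{\int f(y)^2e^{t\cdot y}dy}\leq(4\pi)^n.
\end{equation}
Applied to a suitable exponential function on $D-x$, this yields $K_Dd_D^2\leq1$. Applied to the indicator of $\Bn$, it gives $u_n\leq1/4$.

In the other direction, the best bound we know of for general convex bodies is $\vol(D)^2K_D\geq4^{-n}$, obtained by Mastrantonis and Rubinstein \cite{MR22} following Nazarov \cite{Na12} and B{\l}ocki \cite{Bl14}. Lemma \ref{lem_lower} replaces $4^{-n}$ by $(2/(3\sqrt3))^n$ here too. Better constants are known for symmetric bodies \cite{Na12,Be20}, and the sharp ones are known in the plane \cite{MR24}. Bounds in terms of $\vol(D)$ do not, however, detect the growth of $K_D$ at the boundary.

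Section \ref{sec_proofs} contains the proof of Theorem \ref{thm_main}. In Section \ref{sec_exam} we test the constants on examples and disprove a conjecture of \cite{Gu16} about the associated affine invariant. We also show that a recently announced entropy inequality raises the lower base to $e/2\pi\approx0.433$. Theorem \ref{thm_main} does not depend on that inequality.

\section{Proof of Theorem \ref{thm_main}}\label{sec_proofs}

\begin{ntn}
For a convex domain $D\ni0$, possibly unbounded, set
\[
J_D(t):=\int_De^{t\cdot y}dy,\qquad \kappa(D):=\int_{\Rn}\frac{dt}{J_D(t)}.
\]
For bounded $D$ we have $K_D(0)=(4\pi)^{-n}\kappa(D)$. The quantity $\kappa$ decreases as $D$ grows, and $\kappa(AD)=\kappa(D)/(\det A)^2$ for invertible linear $A$. In particular, $K_Dd_D^2$ is affine invariant. We write $\rho_D$ for the radial function of $D$, and $D^\circ=\{u:u\cdot y\leq1\text{ for all }y\in D\}$ for its polar.
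\end{ntn}

We need three lemmas. For the first, let $g\geq0$ be a bounded integrable log-concave function that is positive near the origin. Define
\begin{gather*}
N_g(y):=\int_{\Rn}g(t)^2e^{t\cdot y}dt,\qquad F_g(y):=\Big(n\int_0^1N_g(ry)r^{n-1}dr\Big)^{1/n},\\
Z_g:=\{v\in\Rn:v\cdot y\leq F_g(y)\text{ for all }y\in\Rn\}.
\end{gather*}
As $F_g$ is bounded near $0$ and grows at least exponentially, $Z_g$ is a convex body with $0$ in its interior. It plays the role of a centroid body, and the symmetrization below is modeled on that of Lutwak, Yang and Zhang \cite{LYZ}.

\begin{lemma}\label{lem_sym}
$\vol(Z_g)\geq\big(\int g\big)^2/\kappa(\Bn)$.
\end{lemma}

\begin{proof}
Since $Z_g$ increases with $g$, we may assume that $g$ has compact support.

We first show that $\vol(Z_{Sg})\leq\vol(Z_g)$, where $Sg$ is the Steiner symmetral of $g$ in a given direction. Take this direction to be the last coordinate axis. For $t'\in\rl^{n-1}$ and $\alpha>0$, the set $\{\tau:g(t',\tau)^2>\alpha\}$ is an interval. Let $c=c(t',\alpha)$ be its midpoint and $l=l(t',\alpha)$ its half-length, with $c=l=0$ if it is empty. On $\rl^{n+1}$, define
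\[
\mathcal N(y',s,w):=\int_0^\infty\int_{\rl^{n-1}}\int_{-l}^{l}e^{t'\cdot y'+s\sigma+wc}\,d\sigma\,dt'\,d\alpha
\]
and $\mathcal F(Y):=(n\int_0^1\mathcal N(rY)r^{n-1}dr)^{1/n}$. By H\"older's inequality, $\mathcal F$ is log-convex, hence convex. It is finite and even in $s$, and
\[
\mathcal F(y',s,0)=F_{Sg}(y',s),\qquad \mathcal F(y',s,s)=F_g(y',s).
\]
Let $(p,a)\in Z_{Sg}$. Then $p\cdot y'+as\leq\mathcal F$ on $\{w=0\}$. By the Hahn--Banach theorem, there is a $b$ such that $p\cdot y'+as+bw\leq\mathcal F$ everywhere. By evenness, the same holds with $-a$ in place of $a$. Putting $w=s$ gives $(p,b\pm a)\in Z_g$. So the chord of $Z_g$ over $p$ has length at least $2|a|$, and is therefore at least as long as the chord of $Z_{Sg}$ over $p$. Fubini's theorem gives the claim.

Now let $g^*$ be the symmetric decreasing rearrangement of $g$. If $|y|=\rho>0$, then radial symmetry and the Cauchy--Schwarz inequality give
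\[
\omega_n\rho^nF_{g^*}(y)^n=\int_{\rho\Bn}N_{g^*}=\int(g^*)^2J_{\rho\Bn}\geq\frac{(\int g)^2}{\kappa(\rho\Bn)}=\frac{\rho^{2n}(\int g)^2}{\kappa(\Bn)}.
\]
Hence $F_{g^*}(y)\geq R|y|$, where $\omega_nR^n=(\int g)^2/\kappa(\Bn)$.

There is a sequence $g_k$ of successive Steiner symmetrals of $g$ that converges to $g^*$ in $L^1$ (see \cite{Vo13}). The $g_k$ are log-concave and lie between two fixed positive multiples of indicators of centered balls. So $F_{g_k}\to F_{g^*}$ locally uniformly, and $F_{g_k}(y)/|y|\to\infty$ as $|y|\to\infty$, uniformly in $k$. Given $0<R'<R$, it follows that $F_{g_k}(y)\geq R'|y|$ on $\Rn$ for large $k$. Then $\vol(Z_g)\geq\vol(Z_{g_k})\geq\omega_n(R')^n$, and we let $R'\to R$.
\end{proof}

The next lemma uses Nazarov's plurisubharmonic function \cite{Na12} and the monotonicity argument of Berndtsson and Lempert \cite{BL16}. The exponential gain comes from using a sublevel set of definite size, which is off-center, in place of the limiting indicatrix of \cite{Bl14,Gu16}.

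\begin{lemma}\label{lem_lower}
Let $D\ni0$ be a bounded convex domain. Then
\begin{align}
K_D(0)&\geq\Big(\frac2{3\sqrt3}\Big)^nJ_D(t)^{-2}\qquad\text{for all }t\in\Rn,\label{eq_exp}\\
K_D(0)&\geq\frac{2\omega_n}{\omega_{n+1}}\,4^{-n-1}\,d_D(0)^{-2}.\label{eq_poly}
\end{align}
\end{lemma}

\begin{proof}
On $\Om=\Rn+iD$, let
\[
\chi(z):=\max_{u\in D^\circ}\frac{|z\cdot u|}{|z\cdot u-2i|},\qquad \Om_r:=\{z\in\Om:\chi(z)<r\},
\]
where the dot product is bilinear. Since $\ima(z\cdot u)<1$, the function $\chi$ is continuous, $\chi<1$, and $\log\chi$ is plurisubharmonic. Berndtsson's theorem \cite[Theorem 1.1]{Be06} says that the logarithm of the diagonal Bergman kernel of the slices of a pseudoconvex domain is plurisubharmonic. We apply it to $\{(\zeta,z):z\in\Om,\ \log\chi(z)<\rea\zeta<0\}$, and find that $\log\big(r^{2n}K_{\Om_r}(0,0)\big)$ is convex in $\log r$. This function is bounded above as $r\to0$, because $\Om_r$ contains a ball about $0$ of radius comparable to $r$. It is therefore nondecreasing. As $r\uparrow1$, the domains $\Om_r$ exhaust $\Om$, so
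\begin{equation}\label{eq_mono}
K_D(0)\geq r^{2n}K_{\Om_r}(0,0),\qquad 0<r<1.
\end{equation}

Take $r=1/\sqrt3$. If $z=\xi+i\eta\in\Om_r$ and $u\in D^\circ$, then $|z\cdot u+i|<\sqrt3$. Hence $\ima(e^{\pm i\pi/6}z\cdot u)<\sqrt3/2$. As $u$ is arbitrary, this means that
\[
Y_\pm:=\eta\pm\xi/\sqrt3\in D.
\]
The map $(\xi,\eta)\mapsto(Y_+,Y_-)$ multiplies volumes by $(2/\sqrt3)^n$. The holomorphic function $f(z)=e^{-it\cdot z}$ satisfies $f(0)=1$ and $|f|^2=e^{t\cdot Y_+}e^{t\cdot Y_-}$. Thus
\[
K_{\Om_r}(0,0)^{-1}\leq\int_{\Om_r}|f|^2\leq(\sqrt3/2)^nJ_D(t)^2,
\]
and \eqref{eq_exp} follows from \eqref{eq_mono}.

For \eqref{eq_poly}, let $E=\overline D\cap(-\overline D)$. By symmetry, $\vol(E)\leq2d_D(0)$. Put
\[
P(E):=\{\xi+i\eta:\xi\cos\theta+\eta\sin\theta\in E\text{ for all }\theta\}.
\]
On $\Om_r$ we have $|z\cdot u|<2r/(1-r)$ for all $u\in D^\circ$, so $\Om_r\subseteq\frac{2r}{1-r}P(E)$. Using the test function $1$ in \eqref{eq_mono} and letting $r\to0$, we obtain $K_D(0)\geq4^{-n}/\vol P(E)$.

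By the inequality of Brascamp, Lieb and Luttinger \cite{BLL}, an integral $\iint\prod_jf_j(a_j\xi+b_j\eta)\,d\xi\,d\eta$, with $f_j\geq0$ and $a_j,b_j\in\rl$, does not decrease when each $f_j$ is replaced by $f_j^*$. We apply this with finitely many angles and pass to the limit. It shows that $\vol P(E)$ does not decrease when $E$ is replaced by the centered ball of equal volume. The set $P(\overline{\Bn})$ is given by the matrix inequality $\xi\xi^T+\eta\eta^T\leq I$. Its volume is $\omega_n\int_{\Bn}\sqrt{1-|\xi|^2}\,d\xi=\omega_n\omega_{n+1}/2$. Hence $\vol P(E)\leq2d_D(0)^2\omega_{n+1}/\omega_n$, which gives \eqref{eq_poly}.
\end{proof}

The last lemma relates $\inf J_D$ to the depth. A comparison of these quantities was recently given by Pafis \cite{Pa26}. We obtain the constant we need from Gr\"unbaum's comparison with a cone \cite{Gr60}.

\begin{lemma}\label{lem_cone}
If $n\geq2$ and $D\ni0$ is a bounded convex domain, then $\inf_tJ_D(t)\leq d_D(0)/\gamma_n$.
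\end{lemma}

\begin{proof}
We may assume that $D\cap\{y_n<0\}$ has volume $d=d_D(0)$. Let $A(s)$ be the $(n-1)$-volume of $D\cap\{y_n=s\}$, and let $(\alpha,\beta)=\{A>0\}$. Put $h=nd/A(0)$ and $A_0(s)=A(0)(1+s/h)_+^{n-1}$. Then $A$ and $A_0$ both have integral $d$ over $(-\infty,0)$.

The cap contains a cone of height $|\alpha|$ over its base, so $|\alpha|\leq h$. By Brunn's theorem, $A^{1/(n-1)}-A_0^{1/(n-1)}$ is therefore concave on $(\alpha,\beta)$, and it vanishes at $0$. If it were positive at some $s>0$, it would be negative on $(\alpha,0)$, contrary to the equality of the integrals. So there is an $s_0\leq0$ such that $A\geq A_0$ on $(s_0,0)$ and $A\leq A_0$ outside $[s_0,0]$. For $\tau>0$,
\[
\int_\rl(A_0-A)e^{-\tau s}ds\geq\int_{-\infty}^0(A_0-A)(e^{-\tau s}-e^{-\tau s_0})\,ds\geq0.
\]
With $\tau=n/h$, we get $J_D(0,\dots,0,-\tau)\leq\int A_0e^{-\tau s}ds=d\,e^nn!/n^n$.
\end{proof}

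\noindent{\em Proof of Theorem \ref{thm_main}}. The inclusions are a restatement of \eqref{eq_main}, since $D_\de=\{d_D>\de\}$. We translate so that $x=0$ and write $d=d_D(0)$.

\medskip
\noindent{\em The upper bound.} Let $g=1/J_D$. This function is positive and log-concave, and it decays exponentially. Also,
\[
\kappa(D)=\int g=\int g^2J_D=\int_DN_g.
\]
Let $L=Z_g^\circ$. The support function of $Z_g$ is at most $F_g$, so $F_g(\rho\theta)\geq\rho/\rho_L(\theta)$ for $\theta\in S^{n-1}$ and $\rho>0$. In polar coordinates,
\begin{equation}\label{eq_polar}
\kappa(D)=\frac1n\int_{S^{n-1}}\rho_D(\theta)^nF_g(\rho_D(\theta)\theta)^n\,d\theta\geq\frac1n\int_{S^{n-1}}\frac{\rho_D^{2n}}{\rho_L^n}\,d\theta.
\end{equation}

We now use a theorem of Meyer and Pajor \cite{MP90}. If a hyperplane $H$ divides a convex body $L$ into parts of volumes $W_+,W_->0$, then some interior point $z$ of $L$ on $H$ satisfies
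\[
\vol\big((L-z)^\circ\big)\leq\frac{\omega_n^2}4\Big(\frac1{W_+}+\frac1{W_-}\Big).
\]
(Meyer and Werner \cite{MW98} compared floating bodies with Santal\'o regions by means of this theorem.) The function $z\mapsto\vol((L-z)^\circ)$ is smooth and convex. Choose $H$ through $0$ and orthogonal to its gradient at $0$, taking any $H\ni0$ if the gradient vanishes. Then $0$ minimizes the function on $H$, so the inequality holds with $z=0$, where its left side is $\vol(Z_g)$.

Let $V_\pm\geq d$ be the volumes of the corresponding parts of $D$. Apply the Cauchy--Schwarz inequality to \eqref{eq_polar} on each of the two hemispheres, and then use Lemma \ref{lem_sym}:
\begin{equation}\label{eq_chain}
\kappa(D)\geq\frac{V_+^2}{W_+}+\frac{V_-^2}{W_-}\geq d^2\Big(\frac1{W_+}+\frac1{W_-}\Big)\geq\frac{4d^2}{\omega_n^2}\vol(Z_g)\geq\frac{4d^2\kappa(D)^2}{\omega_n^2\,\kappa(\Bn)}.
\end{equation}
Thus $\kappa(D)d^2\leq\omega_n^2\kappa(\Bn)/4$, which is the upper bound.

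Equality holds at the center of a ball, and hence at the center of any ellipsoid. Conversely, equality in \eqref{eq_chain} forces $V_+=V_-=d$. Then every hyperplane through $0$ bisects the volume of $D$, so $D=-D$ by Funk's theorem (see \cite{NSW}). It follows that $L=-L$, and equality in the third step reads $\vol(L)\vol(L^\circ)=\omega_n^2$. By the equality case of the Blaschke--Santal\'o inequality \cite{MP90}, $L$ is a centered ellipsoid. Equality in the Cauchy--Schwarz step makes $\rho_D/\rho_L$ constant, so $D$ is one as well.

\medskip
\noindent{\em The lower bound for $n\neq2$.} This follows from Lemmas \ref{lem_lower} and \ref{lem_cone}. For $n=1$, we have $\ell_1=1/4\pi$, and only \eqref{eq_poly} is needed.

\medskip
\noindent{\em The lower bound for $n=2$.} For every $\eps>0$ there is a smooth strictly convex domain between $D$ and $(1+\eps)D$. So we may assume that $D$ is smooth and strictly convex. We use coordinates $(q,s)$.

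The caps through $0$ have areas $\frac12\int_\theta^{\theta+\pi}\rho_D^2$. Rotate so that the lower cap $D\cap\{s<0\}$ is minimal. The first- and second-order conditions give $\rho_D(0)=\rho_D(\pi)$ and $\rho_D'(0)\geq\rho_D'(\pi)$. After scaling, the chord on $\{s=0\}$ has endpoints $(\pm1,0)$. The tangent lines at these points are $q=1+\rho_D'(0)s$ and $q=-1+\rho_D'(\pi)s$. A horizontal shear and a vertical dilation now arrange that $d=1$ and that the tangent lines are $q=\pm(1+ms)$, with $m\geq0$.

The lower cap is then $\{|q|<1,\ \phi(q)<s<0\}$, where $\phi$ is convex, $\phi(\pm1)=0$ and $\phi'(\pm1)=\pm1/m$. Here $1/0=\infty$. Green's formula on $[-1,1]$ reads
\begin{equation}\label{eq_mix}
\phi(q)=\int_{-1}^1\phi_a(q)\,d\mu(a),\qquad \phi_a(q):=\max\Big\{\frac{q-1}{1-a},\,\frac{-1-q}{1+a}\Big\},
\end{equation}
where $d\mu(a)=\frac12(1-a^2)\phi''(a)\,da$. Each of $\phi$ and $\phi_a$ has integral $-1$ over $[-1,1]$, so $\mu$ is a probability measure. Taking difference quotients at $\pm1$ and using monotone convergence, we find $\int(1\mp a)^{-1}d\mu=1/m$. So \eqref{eq_mix} extends $\phi$ to $|q|>1$ by the formula $(|q|-1)/m$, and $D\subseteq\{s>\phi(q)\}$.

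For $\sigma>|t|$, put
\[
\tau_a:=\sigma-at,\qquad \tau=\tau(t,\sigma):=\Big(\int\frac{d\mu(a)}{\tau_a}\Big)^{-1}.
\]
Integrating separately on the two sides of $q=a$ gives
\[
\frac1{\tau_a}\int_\rl e^{tq-\tau_a\phi_a(q)}dq=\frac{e^\sigma}{\tau_a}\Big(\frac{1-a}{\sigma-t}+\frac{1+a}{\sigma+t}\Big)=\frac{2e^\sigma}{\sigma^2-t^2},
\]
which does not depend on $a$. Now $tq-\tau\phi(q)$ is the mean of $tq-\tau_a\phi_a(q)$ with respect to the probability measure $(\tau/\tau_a)\,d\mu(a)$. By Jensen's inequality,
\[
J_D(t,-\tau)\leq\frac1\tau\int_\rl e^{tq-\tau\phi(q)}dq\leq\frac{2e^\sigma}{\sigma^2-t^2}.
\]
Moreover, $\partial\tau/\partial\sigma=\tau^2\int\tau_a^{-2}d\mu\geq1$ by the Cauchy--Schwarz inequality. Changing variables from $\tau$ to $\sigma$ for each fixed $t$, we conclude that
\[
\kappa(D)\geq\int_0^\infty\int_{-\sigma}^{\sigma}\frac{\sigma^2-t^2}2\,e^{-\sigma}dt\,d\sigma=4.
\]
Thus $K_D(0)d^2\geq4/(4\pi)^2=\ell_2$. The optimality of $\ell_1$ and $\ell_2$ is proved in Proposition \ref{prop_ex}(1) below.\qed

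\section{The affine invariant and some examples}\label{sec_exam}

The behavior of the comparison for small $\de$ is recorded by the following quantities from \cite{Gu16}.

\begin{definition}
For a bounded convex domain $D$, let
\begin{align*}
\ell_D&:=\liminf_{\de\to0}\ \sup\{\ell>0:D^{\ell/\de^2}\subseteq D_\de\},\\
u_D&:=\limsup_{\de\to0}\ \inf\{u>0:D_\de\subseteq D^{u/\de^2}\},
\end{align*}
and $\theta_D:=\ell_D/u_D$.
\end{definition}

Theorem \ref{thm_main} gives $\ell_D\geq\ell_n$ and $u_D\leq u_n$. So $\theta_D\geq\ell_n/u_n\geq4\ell_n$, whereas the bound in \cite{Gu16} decays faster than $n^{-2n}$. Suppose that $x_j$ tends to $\partial D$. Taking $\de$ equal to $d_D(x_j)$, or slightly smaller, we see that
\begin{equation}\label{eq_seq}
\ell_D\leq\liminf_jK_D(x_j)d_D(x_j)^2,\qquad u_D\geq\limsup_jK_D(x_j)d_D(x_j)^2.
\end{equation}

\begin{Prop}\label{prop_ex}
\begin{enumerate}
\item If $D$ agrees with a simplicial cone near the vertex of that cone, then $\ell_D\leq\lambda_n:=(e^2/4\pi)^n\gamma_n^2$. Note that $\lambda_n=\ell_n$ for $n\le2$.
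\item If $D=E\times(0,1)$, where $E\subset\rl^{n-1}$ is an origin-symmetric bounded convex domain, then $u_D\geq\vol(E)^2K_E(0)/4\pi$. For $E=\mathbb B^{n-1}$, this bound equals $u_{n-1}/\pi$.
\item $u_n\sim3/(4\sqrt{2\pi n})$ as $n\to\infty$.
\end{enumerate}
\end{Prop}

\begin{proof}
By \eqref{eq_berg}, the kernel is multiplicative on products, and $K_{(0,a)}(s)=\frac\pi{4a^2}\csc^2(\pi s/a)$. The latter is asymptotic to $1/(4\pi s^2)$ as $s\to0$.

(1) We may assume that $(0,a)^n\subseteq D\subset(0,\infty)^n$. At $x=(s,\dots,s)$, we have $K_D(x)\leq(1+o(1))(4\pi s^2)^{-n}$. The half-space $\{\sum y_j\leq ns\}$ shows that $d_D(x)\leq(ns)^n/n!$. Now use \eqref{eq_seq}.

(2) For $s<1/2$, the set $E\times(0,2s)\subset D$ is symmetric about $x=(0,s)$. So $d_D(x)\geq s\vol(E)$, while $K_D(x)\sim K_E(0)/(4\pi s^2)$.

(3) Let $\nu=n/2$. Then $J_{\Bn}(t)=(2\pi/|t|)^\nu I_\nu(|t|)$, where $I_\nu$ is the modified Bessel function. Hence
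\[
u_n=\frac{\nu}{2\cdot32^\nu\,\Gamma(\nu+1)^3}\int_0^\infty\frac{r^{3\nu-1}}{I_\nu(r)}\,dr.
\]
Uniformly in $z>0$, we have $I_\nu(\nu z)\sim(2\pi\nu)^{-1/2}(1+z^2)^{-1/4}e^{\nu\eta(z)}$, where $\eta(z)=\sqrt{1+z^2}+\log\big(z/(1+\sqrt{1+z^2})\big)$; see \cite[Chapter 10]{Ol}. As a function of $\log z$, the exponent $3\log z-\eta(z)$ is strictly concave. Its maximum is $\log32-3$, attained at $z=\sqrt8$ with second derivative $-8/3$. By Laplace's method, the integral is asymptotic to $(3\pi/\sqrt2)\,32^\nu(\nu/e)^{3\nu}$. Stirling's formula completes the proof.
\end{proof}

Parts (2) and (3) show that $u_n\leq(\pi+o(1))\sup_Du_D$. For the cube, parts (1) and (2) give $\theta_D\leq\pi^2(e/\pi)^{2n}$. So the smallest value of $\theta_D$ does decay exponentially with $n$.

Gupta computed that triangles and parallelograms have $u_D=1/16$ and $\theta_D=4/\pi^2$, and conjectured that no planar body has a smaller $\theta_D$. By Theorem \ref{thm_main}, these domains do minimize $\ell_D$. However, they do not maximize $u_D$, and the conjecture is false.

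\begin{Prop}\label{prop_counter}
There is a bounded convex domain $D\subset\rl^2$ with $\ell_D=1/(4\pi^2)$ and $u_D>1/16$. In particular, $\theta_D<4/\pi^2$.
\end{Prop}

\begin{proof}
Let $\psi(q)=1+\eps/2-\eps|q|$ and $E=\{|q|<1,\ s>-\psi(q)\}$. Then
\[
\kappa(E)=\int_0^\infty\int_\rl\frac{\tau\,dt\,d\tau}{\int_{-1}^1e^{tq+\tau\psi(q)}dq}.
\]
At $\eps=0$ this equals $\pi^2/4$. Its derivative in $\eps$ at $0$, computed under the integral sign, is positive because $\int_{-1}^1(|q|-\frac12)e^{tq}dq>0$ for $t\neq0$. Fix $\eps\in(0,1)$ with $\kappa(E)>\pi^2/4$.

Choose disjoint intervals $I_j=[p_j-w_j,p_j+w_j]\subset(0,1)$ for $j\geq1$, and set
\[
\phi(q):=\sum_j2^{-j}\big(\eps|q-p_j|+j\operatorname{dist}(q,I_j)\big).
\]
Let $D=\{0<q<1,\ \phi(q)<s<C\}$, where $C>\max_{[0,1]}\phi$. Since $D$ has a corner at $(0,C)$, Theorem \ref{thm_main} and Proposition \ref{prop_ex}(1) give $\ell_D=1/(4\pi^2)$.

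The sum of the terms of $\phi$ other than the $j$th is convex, and it is affine on $I_j$. So it lies above an affine function $L_j$ with which it agrees on $I_j$. Consider the affine maps
\[
T_j(q,s):=\Big(\frac{q-p_j}{w_j},\ \frac{s-L_j(q)}{2^{-j}w_j}-1-\frac\eps2\Big).
\]
For large $j$,
\[
\{|q|<1,\ |s|<\psi(q)\}\subseteq T_j(D)\subseteq E_j:=\{s>-\psi(q)+j(|q|-1)_+\}.
\]
The set on the left is origin-symmetric and has area $4$, so $d_{T_j(D)}(0)\geq2$. For $\tau>0$, the values $J_{E_j}(t,-\tau)$ decrease to $J_E(t,-\tau)$, so $\lim\kappa(E_j)\geq\kappa(E)$. The points $T_j^{-1}(0)$ tend to $\partial D$. By \eqref{eq_seq} and affine invariance, $u_D\geq4\kappa(E)/(4\pi)^2>1/16$.
\end{proof}

Finally, we return to the lower constant in high dimensions. A recent preprint \cite{OAI} asserts that every log-concave probability density $f$ on $\Rn$ satisfies
\begin{equation}\label{eq_ent}
-\int f\log f\geq n+\tfrac12\log\det\operatorname{Cov}(f).
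\end{equation}
We have not verified its proof, so we take \eqref{eq_ent} as a hypothesis. The argument below is a parabolic version of the one by which Klartag \cite{Kl18} deduced Mahler's conjecture from the sharp bound on isotropic constants.

\begin{Prop}\label{prop_cond}
Let $n\geq2$, and assume \eqref{eq_ent}. Then \eqref{eq_exp} holds with $e/2\pi$ in place of $2/(3\sqrt3)$. Consequently, $K_Dd_D^2\geq(e/2\pi)^n\gamma_n^2$ on every bounded convex domain $D\subset\Rn$.
\end{Prop}

\begin{proof}
Scale so that $\vol(D)=1$. Let $\Lambda=\log J_D$, and let $\Psi(x)=-\log\inf_tJ_{D-x}(t)$ be its Legendre transform. Then $\Psi$ is smooth and nonnegative on $D$, and it tends to $\infty$ at $\partial D$ by Lemma \ref{lem_cone}. For $0<s\leq1$, put
\[
v(s,x):=s\log\int_{\Rn}e^{(t\cdot x-\Lambda(t))/s}dt.
\]
For $t_0=\nabla\Psi(x)$, the density $e^{t_0\cdot y-\Lambda(t_0)}$ on $D$ has entropy $-\Psi(x)$ and covariance $\nabla^2\Psi(x)^{-1}$. The density proportional to $e^{(t\cdot x-\Lambda(t))/s}$ on $\Rn$ has entropy $\partial_sv$ and covariance $s\nabla_x^2v$. Both are log-concave, so \eqref{eq_ent} gives
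\begin{equation}\label{eq_pde}
\tfrac12\log\det\nabla^2\Psi\geq n+\Psi,\qquad \partial_sv\geq n+\tfrac12\log\det(s\nabla_x^2v).
\end{equation}
The convex function $W(t)=\Lambda(t)-t\cdot x+\Psi(x)$ vanishes at $t_0$, so $\int e^{-W/s}\geq s^n\int e^{-W}$. By \eqref{eq_exp}, $\int e^{-W}=\kappa(D-x)e^{-\Psi(x)}\geq e^{\Psi(x)}$. Hence $v\geq(1+s)\Psi+ns\log s$.

Fix $0<\eps<1$, and set
\begin{align*}
c(s)&:=\int_0^s\Big(2n-\eps+\frac n2\log\big((1-\eps)\sigma(1+\sigma)\big)\Big)d\sigma,\\
w&:=v-(1-\eps)(1+s)\Psi-c(s).
\end{align*}
Then $w\geq\eps\Psi+ns\log s-c(s)$. So if $w$ takes a negative value, it attains its minimum in $(0,1]\times D$. At that point, $\partial_sw\leq0$ and $\nabla_x^2v\geq(1-\eps)(1+s)\nabla^2\Psi$. But then \eqref{eq_pde} gives $\partial_sv\geq\Psi+c'(s)+\eps$, so that $\partial_sw>0$, a contradiction. Thus $w\geq0$. Taking $s=1$ and letting $\eps\to0$, we obtain
\[
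\log\kappa(D-x)\geq2\Psi(x)+n(1+\log2).
\]
This is the first claim. The second follows from Lemma \ref{lem_cone}.
\end{proof}

Two problems remain open. We expect the optimal lower constant to be $\lambda_n$ in every dimension, but we have proved this only for $n\leq2$. We also do not know the exact value of $\sup_Du_D$ for $n\geq2$. It lies between $u_{n-1}/\pi$ and $u_n$, and Proposition \ref{prop_counter} shows that in the plane it exceeds the first of these.

\end{document}
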